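\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\coo}{c_{00}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Tall nonpathological ideals without Borel selectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is a tall nonpathological $F_\sigma$ ideal on $\N$ with no Borel selector. This answers a question of Mart\'inez, Meza-Alc\'antara and Uzc\'ategui. We also construct, for each $1<p\leq\infty$, a Banach space with a shrinking unconditional basis in which every normalized weakly null sequence has a subsequence equivalent to the standard basis of $\ell_p$ (of $c_0$ if $p=\infty$), with a uniform constant, although no Borel function can choose such subsequences.
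\end{abstract}

\maketitle

\section{Introduction}

A theorem of Ramsey type asserts that every infinite set has an infinite subset of a prescribed kind. Often the proof does more, and produces the subset as a Borel function of the given set. This is so for Ramsey's theorem and for the theorem of Nash-Williams \cite{GU}. Assertions of the same type occur in Banach space theory, where one extracts from a weakly null sequence a subsequence satisfying a norm estimate. We study whether the convexity present in this second setting forces a Borel choice to exist. The question was posed in the language of ideals, so we begin there.

Our ideals on $\N$ contain the finite sets, and are called proper if they do not contain $\N$. By a theorem of Mazur \cite{M}, the $F_\sigma$ ideals are the ideals
$$\Fin(\varphi)=\{A\subset\N:\varphi(A)<\infty\},$$
where $\varphi$ is a lower semicontinuous submeasure which is finite on singletons. The ideal is \emph{nonpathological} if $\varphi$ can be taken to be a supremum of measures. Equivalently \cite{MMU}, it is \emph{represented} by a sequence $(x_n)$ in a Banach space, in the sense that it consists of the sets $A$ for which the sums $\sum_{n\in F}x_n$ over finite $F\subset A$ are bounded.

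\begin{defn}
An ideal $\I$ is \emph{tall} if every infinite subset of $\N$ has an infinite subset in $\I$. A \emph{Borel selector} for $\I$ is a Borel map $S:[\N]^\omega\to[\N]^\omega$ such that $S(M)\subset M$ and $S(M)\in\I$ for every $M$.
\end{defn}

Greb\'ik and Uzc\'ategui \cite{GU} proved that some tall $F_\sigma$ ideal has no Borel selector, and Greb\'ik and Vidny\'anszky \cite{GV} gave concrete examples. Mart\'inez, Meza-Alc\'antara and Uzc\'ategui \cite{MMU} asked whether every tall nonpathological $F_\sigma$ ideal has a Borel selector, and proved this for the ideals represented in $c_0$. Lopez-Abad, Olmos-Prieto and Uzc\'ategui \cite{LOU} extended the positive answer to the ideals represented in $C(K)$ with $K$ countable and compact. They also found a tall nonpathological ideal which is not Kat\v{e}tov above the random graph ideal, but their example has a Borel selector. We show that the general answer is negative.

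\begin{thm}\label{T1}
There is a tall nonpathological $F_\sigma$ ideal on $\N$ which has no Borel selector.
\end{thm}

Tallness of an ideal represented by a basis concerns only the subsequences of that basis. The phenomenon persists when all weakly null sequences in the space are as regular as possible. Let $1<p\leq\infty$. A sequence $(x_i)$ has an \emph{upper $\ell_p$ estimate} if $\|\sum a_ix_i\|\leq C\|(a_i)\|_p$ for some $C$ and all $(a_i)\in\coo$. A Banach space has \emph{property $(S_p)$} if every normalized weakly null sequence has a subsequence with an upper $\ell_p$ estimate. Property $(S_\infty)$ is the hereditary Dunford--Pettis property \cite{Ce}. Knaust and Odell \cite{KO1,KO2} proved that in a space with $(S_p)$ the constant $C$ can be chosen independently of the sequence. Our second theorem says that the subsequence cannot in general be chosen in a Borel way, even if one gives up all control of the constant.

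\begin{thm}\label{T2}
For each $1<p\leq\infty$ there is a Banach space $Y$ with a normalized, $1$-unconditional, shrinking basis $(e_n)$, superreflexive if $p<\infty$, with the following properties.
\begin{enumerate}
\item[(i)] Every normalized weakly null sequence in $Y$ has a subsequence which is $8$-equivalent to the standard basis of $\ell_p$, or of $c_0$ if $p=\infty$.
\item[(ii)] There is no Borel map $S:[\N]^\omega\to[\N]^\omega$ such that, for every $M$, we have $S(M)\subset M$ and $(e_n)_{n\in S(M)}$ has an upper $\ell_p$ estimate.
\end{enumerate}
\end{thm}

Section 2 reduces these theorems to two propositions, which are proved in Sections 3 and 4. Section 5 contains consequences. There we show that tallness of nonpathological ideals is $\Pi^1_2$-complete, as is property $(S_p)$ among superreflexive spaces when $p<\infty$. We also answer a question from \cite{LOU} by representing every nonpathological $F_\sigma$ ideal in a $c_0$-saturated space.

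Scalars are real and $\N=\{1,2,\dots\}$. The subsets of $\N$ carry the product topology, and $[\N]^\omega$ is the subspace of infinite sets. We write $\Delta=\{0,1\}^\N$, and $f|k$ for the first $k$ terms of a sequence $f$. The unit vectors of $\coo$ are denoted by $e_n$, and $\one_F=\sum_{n\in F}e_n$. Products, powers and inequalities of vectors are meant coordinatewise. A nonnegative $\mu\in\coo$ is also regarded as a measure on $\N$ and as a functional on $\coo$. For nonempty finite sets, $F<G$ means $\max F<\min G$.

\section{Main Results}

We first fix the objects used in the proofs.

\begin{defn}\label{D2}\
\begin{enumerate}
\item[(i)] A nonempty family $\K$ of subsets of $\N$ is \emph{hereditary} if it is closed under taking subsets. For $\delta>0$, let $\K^\delta$ be the family of all $A\subset\N$ such that for every finitely supported probability measure $\mu$ on $A$ there is $B\in\K$ with $\mu(B)\geq\delta$.
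\item[(ii)] A \emph{lattice norm} is a norm on $\coo$ such that $\|e_n\|=1$ for all $n$, and $\|x\|\leq\|y\|$ whenever $|x|\leq|y|$. Its \emph{submeasure} is
$$\varphi(A)=\sup\{\|\one_F\|:F\subset A\text{ finite}\},$$
and its \emph{ideal} is $\Fin(\varphi)$.
\item[(iii)] A \emph{tree} is a nonempty set $T\subset\bigcup_{k\geq0}(\{0,1\}^k\times\N^k)$ which is closed under taking initial segments. Let $[T]$ be the set of $(f,y)\in\Delta\times\N^\N$ with $(f|k,y|k)\in T$ for all $k$. The tree is \emph{total} if for every $f$ there is $y$ with $(f,y)\in[T]$. It is \emph{Borel total} if $y$ can be chosen as a Borel function of $f$.
\end{enumerate}
\end{defn}

The ideal of a lattice norm is nonpathological. Indeed, by the Hahn--Banach theorem, for every nonempty finite $F$ there is a functional $g_F\geq0$ of norm one, supported in $F$, with $g_F(\one_F)=\|\one_F\|$. The submeasure of the norm is the supremum of the measures $g_F$.

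The next theorem explains why nonpathology is of no help in finding selectors.

\begin{thm}\label{T3}
Every $F_\sigma$ ideal $\I$ is contained in a nonpathological $F_\sigma$ ideal $\widehat\I$, possibly improper, for which there is a Borel map assigning to each infinite $A\in\widehat\I$ an infinite subset of $A$ belonging to $\I$. In particular, $\widehat\I$ is tall if and only if $\I$ is tall, and $\widehat\I$ has a Borel selector if and only if $\I$ has one.
\end{thm}

Theorem \ref{T1} follows by applying this to the ideal of \cite{GU}. The resulting ideal is proper, since the identity is a selector for the improper ideal. Below we also give a construction which does not rely on \cite{GU}. Both arguments rest on the following proposition.

\begin{prop}\label{P1}
Let $\K$ be a compact hereditary family and let $\delta>0$. Then $\K^\delta$ is closed, and there is a Borel map assigning to each infinite $A\in\K^\delta$ an infinite subset of $A$ belonging to $\K$.
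\end{prop}

The spaces of Theorem \ref{T2} come from the second proposition.

\begin{prop}\label{P2}
To every tree $T$ one can assign a lattice norm $\|\cdot\|_T$, with ideal $\I_T$, so that the following hold.
\begin{enumerate}
\item[(i)] If $\supp x\subset[1,n]$, then $\|x\|_T$ depends only on the nodes of $T$ whose length and entries are at most $n$.
\item[(ii)] If $T$ is total, then every block sequence $(x_i)$ with $\|x_i\|_T\leq1$ has a subsequence $(x_{i_l})$ such that $\big\|\sum_{l=1}^k|x_{i_l}|\big\|_T\leq12$ for all $k$.
\item[(iii)] If $\I_T$ is tall, then $T$ is total. If $\I_T$ has a Borel selector, then $T$ is Borel total.
\end{enumerate}
\end{prop}

Two lemmas are needed to pass from Proposition \ref{P2} to the main theorems. The first is classical.

\begin{lem}\label{L1}
There is a total tree which is not Borel total.
\end{lem}

\begin{proof}
Let $C_1,C_2\subset\Delta$ be disjoint coanalytic sets which cannot be separated by a Borel set \cite[Theorem 35.2]{Ke}. Write $\Delta\setminus C_i$ as the projection of a closed set $P_i\subset\Delta\times\N^\N$. The set of all $(f,(i,y(1),y(2),\dots))$ with $i\in\{1,2\}$ and $(f,y)\in P_i$ is closed, so it is $[T]$ for a tree $T$. As $C_1\cap C_2=\emptyset$, the tree is total. If $f\mapsto y_f$ witnessed that $T$ is Borel total, then the Borel set $\{f:y_f(1)=1\}$ would contain $C_2$ and miss $C_1$.
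\end{proof}

The second lemma converts upper $c_0$ estimates into upper $\ell_p$ estimates by means of a Calder\'on product \cite{Ca}. Given $1<p\leq\infty$, define $q\geq2$ and $r>1$ by
$$\frac1q=\frac12\Big(1-\frac1p\Big),\qquad\frac1r=\frac1p+\frac1q.$$
For a lattice norm $\|\cdot\|$ and $x\in\coo$, put
$$\|x\|_{(p)}=\inf\big\{\|\xi\|^{1/q}\|v\|_p:\ \xi,v\in\coo,\ \xi,v\geq0,\ |x|=\xi^{1/q}v\big\}.$$
In this infimum we may always take $\xi$ and $v$ to have the same support as $x$.

\begin{lem}\label{L2}
Let $\|\cdot\|$ be a lattice norm with ideal $\I$.
\begin{enumerate}
\item[(i)] $\|\cdot\|_{(p)}$ is a lattice norm, and for disjointly supported $x_1,\dots,x_k$,
\begin{equation}\label{E1}
\big\|(\|x_j\|_{(p)})_j\big\|_p\leq\Big\|\sum_jx_j\Big\|_{(p)}\leq\big\|(\|x_j\|_{(p)})_j\big\|_r.
\end{equation}
\item[(ii)] If $\|\cdot\|$ satisfies the conclusion of Proposition \ref{P2}(ii), then every block sequence normalized in $\|\cdot\|_{(p)}$ has a subsequence with an upper $\ell_p$ estimate with constant $7$.
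\item[(iii)] If $(e_n)_{n\in N}$ has an upper $\ell_p$ estimate in $\|\cdot\|_{(p)}$, then $N\in\I$.
\end{enumerate}
\end{lem}

\begin{proof}
For $p=\infty$ we have $q=r=2$, and $\|x\|_{(\infty)}=\|x^2\|^{1/2}$ is the $2$-convexification of $\|\cdot\|$. All three assertions are then immediate, so we assume $p<\infty$.

(i) The functional $\|\cdot\|_{(p)}$ is homogeneous, is monotone in $|x|$, dominates $\|\cdot\|_\infty$, and equals $1$ at each $e_n$. Let $U=\{|x|^r:\|x\|_{(p)}<1\}$. This is the set of $u\geq0$ such that $u\leq\xi^{r/q}\zeta^{r/p}$ for some $\xi,\zeta\geq0$ with $\|\xi\|<1$ and $\|\zeta\|_1<1$. Since $r/q+r/p=1$, the function $\xi^{r/q}\zeta^{r/p}$ is concave in $(\xi,\zeta)$, so $U$ is convex. Hence its gauge $u\mapsto\|u^{1/r}\|_{(p)}^r$ is subadditive on the positive cone, which gives the second inequality in \eqref{E1}. The convexity of $U$ and of $t\mapsto|t|^r$ also shows that $\{x:\|x\|_{(p)}<1\}$ is convex, so $\|\cdot\|_{(p)}$ is a norm. Finally, if $|\sum x_j|=\xi^{1/q}v$ and $v_j$ is the restriction of $v$ to $\supp x_j$, then $\|x_j\|_{(p)}\leq\|\xi\|^{1/q}\|v_j\|_p$. This gives the first inequality in \eqref{E1}.

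(ii) Given a normalized block sequence $(x_i)$, write $|x_i|=\xi_i^{1/q}v_i$, where $\xi_i$ and $v_i$ have the same support as $x_i$, $\|\xi_i\|=1$ and $\|v_i\|_p\leq2$. Pass to a subsequence for which the partial sums of $\sum\xi_i$ have norm at most $12$. We have
$$\Big|\sum_{i\leq k}a_ix_i\Big|=\Big(\sum_{i\leq k}\xi_i\Big)^{1/q}\sum_{i\leq k}|a_i|v_i,$$
so the norm of this vector is at most $2\cdot12^{1/q}\|(a_i)\|_p\leq7\|(a_i)\|_p$.

(iii) Let $C$ be the constant of the estimate, and define $\eta>0$ by $\eta^{p/q}(2C)^p=1/2$. Let $F\subset N$ be finite and nonempty, and let $\mu$ be the probability measure $g_F/\|\one_F\|$. Then $\|\mu^{1/p}\|_{(p)}\leq C$, so $\mu=\xi^{p/q}v^p$ with $\|\xi\|=1$ and $\|v\|_p\leq2C$. It follows that $\mu\{n:\xi(n)<\eta\}\leq1/2$. Therefore $1\geq g_F(\xi)\geq\|\one_F\|\,\eta/2$, and $\|\one_F\|\leq2/\eta$ independently of $F$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
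Let $T$ be the tree of Lemma \ref{L1}. The ideal $\I_T$ is nonpathological. It is tall by Proposition \ref{P2}(ii), applied to the subsequences of $(e_n)$, and it has no Borel selector by Proposition \ref{P2}(iii). This proves Theorem \ref{T1}.

Let $Y$ be the completion of $\coo$ under $(\|\cdot\|_T)_{(p)}$. By the upper estimate in \eqref{E1}, bounded block sequences are weakly null, so $(e_n)$ is shrinking. For $p<\infty$, the two estimates in \eqref{E1} imply that $Y$ is superreflexive \cite[Section 1.f]{LT}. By \eqref{E1} and Lemma \ref{L2}(ii), every normalized block sequence has a subsequence $7$-equivalent to the standard basis of $\ell_p$, or of $c_0$ if $p=\infty$. The Bessaga--Pe\l czy\'nski selection principle now gives Theorem \ref{T2}(i). By Lemma \ref{L2}(iii), a map $S$ as in Theorem \ref{T2}(ii) would be a Borel selector for $\I_T$, so no such map exists.
\end{proof}

\section{Proof of Proposition \ref{P1}}

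We use three standard uniformization theorems. Let $X$ be a standard Borel space and $Z$ a Polish space. Let $P\subset X\times Z$ be a Borel set all of whose sections $P_x$ are nonempty.
\begin{enumerate}
\item[(U1)] If every $P_x$ is compact, then a point of $P_x$ can be chosen as a Borel function of $x$ \cite[Theorem 18.18]{Ke}.
\item[(U2)] The same holds if there is a Borel map $x\mapsto\pi_x$ into the probability measures on $Z$ with $\pi_x(P_x)>0$ for all $x$ \cite[Corollary 18.7]{Ke}.
\item[(U3)] In general, a point of $P_x$ can be chosen as a universally measurable function of $x$ \cite[Theorems 18.1 and 21.10]{Ke}.
\end{enumerate}

The passage from $\K^\delta$ to measures on $\K$ is the minimax argument behind Kelley's intersection numbers \cite{Kel}. For Solecki's ideal, which comes equipped with a measure, Greb\'ik and Hru\v{s}\'ak \cite{GH} obtained a Borel selector from the fact that an upper limit of large sets is large. We use the same fact, with a measure that depends on the set.

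\begin{proof}[Proof of Proposition \ref{P1}]
A set belongs to $\K^\delta$ exactly when all of its finite subsets do, so $\K^\delta$ is closed. Let $\operatorname{Prob}(\K)$ be the compact metrizable space of Borel probability measures on $\K$, and consider
$$R=\big\{(A,\pi)\in\K^\delta\times\operatorname{Prob}(\K):\ \pi\{B:n\in B\}\geq\delta\text{ for all }n\in A\big\}.$$
The sets $\{B:n\in B\}$ are clopen, so $R$ is closed.

We check that each section $R_A$ is nonempty. Let $F\subset A$ be finite and nonempty. As $\K$ is hereditary, every probability measure on $F$ gives mass at least $\delta$ to some $B\in\K$ with $B\subset F$. By the minimax theorem for finite games, there is a probability measure $\pi$ on these sets $B$ such that $\pi\{B:n\in B\}\geq\delta$ for all $n\in F$. Thus $R_F\neq\emptyset$, and $R_A=\bigcap_FR_F$ is nonempty by compactness.

By (U1) there is a Borel map $A\mapsto\pi_A\in R_A$. If $A$ is infinite, then
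$$\pi_A\{B:A\cap B\text{ is infinite}\}\geq\limsup_{n\in A}\pi_A\{B:n\in B\}\geq\delta.$$
By (U2) there is a Borel map $A\mapsto B_A\in\K$, defined on the infinite members of $\K^\delta$, such that $A\cap B_A$ is infinite. The map $A\mapsto A\cap B_A$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Write $\I$ as the union of an increasing sequence of compact families $\K_j$. The hereditary closure of a compact family is compact, so we may assume that each $\K_j$ is hereditary. We may also assume that $\K_1$ contains all singletons. Let $\M$ be the set of finitely supported measures $\mu$ such that $\mu(B)\leq j$ whenever $j\in\N$ and $B\in\K_j$. Put
$$\varphi(A)=\sup_{\mu\in\M}\mu(A),\qquad\widehat\I=\Fin(\varphi).$$
Then $\widehat\I$ is a nonpathological $F_\sigma$ ideal containing $\I$.

Suppose that $\varphi(A)<J$, where $J\in\N$, and let $\mu$ be a finitely supported probability measure on $A$. Then $J\mu\notin\M$, so $J\mu(B)>j$ for some $j$ and some $B\in\K_j$. This forces $j<J$. Hence $B\in\K_J$ and $\mu(B)>1/J$, which shows that $A\in(\K_J)^{1/J}$.

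Given an infinite $A\in\widehat\I$, take the least $J$ with $A\in(\K_J)^{1/J}$ and apply the corresponding map from Proposition \ref{P1}. This defines the required Borel map. Composing it with a Borel selector for $\widehat\I$ gives one for $\I$, and the other assertions are clear.
\end{proof}

\section{Proof of Proposition \ref{P2}}

The unit ball of $\|\cdot\|_T$ is generated as in Tsirelson's original construction \cite{T}. Admissibility conditions given by general compact families were introduced by Argyros and Deliyanni \cite{AD}, and Kurka \cite{Ku} used them to code descriptive set theoretic problems in Banach spaces. As in the examples of \cite{GV}, different instances of a uniformization problem are attached to different points of the Cantor set. Our admissibility condition has to make every block sequence behave well, not only the subsequences of the basis, and this is the purpose of (A2) below.

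Fix a tree $T$ and a dense sequence $(\gamma_n)$ in $\Delta$.

\begin{defn}
Nonempty finite sets $F_1<\dots<F_k$ form an \emph{admissible} sequence if there are $f\in\Delta$ and $t\in\N^k$ with $(f|k,t)\in T$ such that
\begin{enumerate}
\item[(A1)] $t(j)\leq\min F_j$ for $1\leq j\leq k$,
\item[(A2)] $\gamma_n$ and $f$ agree in their first $\max F_{j-1}$ terms whenever $2\leq j\leq k$ and $n\in F_j$.
\end{enumerate}
\end{defn}

An admissible sequence remains admissible if we delete some of its sets and replace the others by nonempty subsets. The same $f$ and an initial segment of $t$ witness this.

Let $W_0=\{ce_n:0\leq c\leq1,\ n\in\N\}$. Let $W_{m+1}$ consist of $W_m$ together with all vectors
\begin{equation}\label{E2}
\tfrac12(w_1+\dots+w_k),
\end{equation}
where $w_1,\dots,w_k$ are nonzero members of $W_m$ whose supports form an admissible sequence. Put $W=\bigcup_mW_m$. By induction on $m$, all coordinates of members of $W$ lie in $[0,1]$, and $W$ is \emph{solid}, meaning that $0\leq v\leq w\in W$ implies $v\in W$. Its convex hull is then solid as well. Hence
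$$\|x\|_T=\inf\{\lambda>0:|x|/\lambda\in\conv W\}$$
is a lattice norm, and $\|x\|_T<1$ implies $|x|\in\conv W$.

Only the members of $W$ supported in $\supp x$ affect $\|x\|_T$. By (A1), admissibility of a sequence of subsets of $[1,n]$ depends only on nodes whose length and entries are at most $n$. This proves Proposition \ref{P2}(i).

For $a\in\N$, let $V_a$ be the set of $v\in W$ such that $\gamma_n|a$ is the same for all $n\in\supp v$. In particular $0\in V_a$.

\begin{lem}\label{L3}
If $w\in W$ and $\supp w\subset[a,\infty)$, then $w/2\in\conv V_a$.
\end{lem}

\begin{proof}
We use induction on the least $m$ with $w\in W_m$. The case $m=0$ is clear. Let $w$ be as in \eqref{E2}, and put $v=\frac12(w_2+\dots+w_k)$. Then $v\in W$ by solidity. Since $\max\supp w_1\geq a$, condition (A2) gives $v\in V_a$. By the induction hypothesis $w_1/2\in\conv V_a$, and $w/2=\frac12(w_1/2)+\frac12v$.
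\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}(ii)]
We may assume that $x_i\geq0$. Let $a_i=\min\supp x_i$ and $b_i=\max\supp x_i$. We have $x_i/2\in\conv W$, so $x_i/4\in\conv V_{a_i}$ by Lemma \ref{L3}. Thus $x_i=4\,\E v_i$, where $v_i$ is a random vector taking finitely many values, all of which lie in $V_{a_i}$ and are supported in $\supp x_i$. Let $z_i=\gamma_{\min\supp v_i}$ if $v_i\neq0$, and $z_i=\gamma_1$ otherwise. Then
\begin{equation}\label{E3}
\gamma_n|a_i=z_i|a_i\qquad\text{for all }n\in\supp v_i.
\end{equation}

After passing to a subsequence, the distributions of the $z_i$ converge weakly on the compact space $\Delta$. By Skorokhod's representation theorem \cite[Theorem 6.7]{B}, we may realize the $z_i$ on one probability space so that they converge almost surely to a random point $f\in\Delta$. After enlarging and completing this space, we may also realize the $v_i$ on it, keeping the joint distribution of each pair $(v_i,z_i)$. As $T$ is total, (U3) provides a random $y\in\N^\N$ with $(f,y)\in[T]$.

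Put $i_0=0$ and $b_0=0$. Since $z_i\to f$ almost surely and $a_i\to\infty$, we can choose $i_1<i_2<\cdots$ so that each event
$$G_l=\Big\{z_{i_l}\text{ and }f\text{ agree in their first }b_{i_{l-1}}\text{ terms, and }\max_{j\leq l}y(j)\leq a_{i_l}\Big\}$$
has probability at least $1-2^{-l}$.

Fix $k$ and a point of the probability space. Let $l_1<\dots<l_s$ be the indices $l\leq k$ for which $G_l$ occurs and $v_{i_l}\neq0$, and let $F_j=\supp v_{i_{l_j}}$. If $s\geq1$, then $f$ and $y|s$ witness that $F_1<\dots<F_s$ is admissible. Indeed, (A1) holds because $j\leq l_j$. Condition (A2) follows from \eqref{E3} and the definition of $G_{l_j}$, because
$$\max F_{j-1}\leq b_{i_{l_j-1}}<a_{i_{l_j}}.$$
So the sum of the corresponding vectors has norm at most $2$. Each of the remaining vectors has norm at most $1$, and therefore
$$\Big\|\sum_{l=1}^kv_{i_l}\Big\|_T\leq2+\#\{l:G_l\text{ does not occur}\}.$$
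Taking expectations gives
$$\Big\|\sum_{l=1}^kx_{i_l}\Big\|_T\leq4\,\E\Big\|\sum_{l=1}^kv_{i_l}\Big\|_T\leq4\Big(2+\sum_{l=1}^\infty2^{-l}\Big)=12.\qedhere$$
\end{proof}

It remains to recover branches of $T$ from infinite members of $\I_T$. For $d\geq0$, let
$$\K_d=\{A\subset\N:\ 2^{-d}\one_F\in W\text{ for every finite }F\subset A\}.$$
These families are compact, hereditary and increasing in $d$. The members of $\K_0$ have at most one element, because vectors of the form \eqref{E2} have all coordinates at most $1/2$. If $d\geq1$ and $F\in\K_d$ is finite with at least two elements, then $2^{-d}\one_F$ has the form \eqref{E2}. Hence $F$ is the union of an admissible sequence of members of $\K_{d-1}$.

\begin{lem}\label{L4}
There is a Borel map assigning to each infinite $N\in\I_T$ an infinite subset of $N$ belonging to $\bigcup_d\K_d$.
\end{lem}

\begin{proof}
Choose $d$ so that $\|\one_F\|_T<2^{d-1}$ for all finite $F\subset N$. Let $\mu$ be a probability measure supported in such an $F$. Since $2^{1-d}\one_F\in\conv W$, there is $w\in W$ with $\sum_n\mu(n)w(n)\geq2^{1-d}$. The set $B=\{n:w(n)\geq2^{-d}\}$ belongs to $\K_d$ by solidity. As $w\leq1$, we have $2^{1-d}\leq\mu(B)+2^{-d}$, so $\mu(B)\geq2^{-d}$. Thus $N\in(\K_d)^{2^{-d}}$. Now take the least $d$ for which this last relation holds and apply Proposition \ref{P1}.
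\end{proof}

\begin{lem}\label{L5}
Consider the Borel set of pairs $(f,M)$ such that $f\in\Delta$, the set $M\in\bigcup_d\K_d$ is infinite, and $\gamma_n\to f$ as $n\to\infty$ in $M$. There is a Borel map assigning to each such pair a point $y$ with $(f,y)\in[T]$.
\end{lem}

\begin{proof}
Let $d$ be least such that some tail of $M$ belongs to $\K_d$, and replace $M$ by the largest such tail. These operations are Borel, so we may work with a fixed $d$. Note that $d\geq1$, and that no tail of $M$ belongs to $\K_{d-1}$.

A set $L\subset M$ containing $\min M$ cuts $M$ into successive pieces, whose minima are the elements of $L$. Call $L$ \emph{good} if, for every $n\geq\min M$, the nonempty intersections of these pieces with $[1,n]$ form an admissible sequence of members of $\K_{d-1}$. For a given $n$, this condition involves only $M\cap[1,n]$ and $L\cap[1,n]$. So goodness is a closed condition on $(M,L)$.

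For all large $n$, the set $M\cap[1,n]$ is the union of an admissible sequence of members of $\K_{d-1}$. The minima of these sets form a set $L$ which satisfies the condition for $n$, and hence for all smaller values of $n$. By compactness a good set exists, and by (U1) we can choose a good $L$ as a Borel function of $M$. This $L$ is infinite. Otherwise the last piece would be a tail of $M$ belonging to $\K_{d-1}$.

Write $L=\{m_1<m_2<\cdots\}$. For $k\geq2$, the condition for $n=m_k$ provides $f_k\in\Delta$ and $t_k\in\N^k$ such that $(f_k|k,t_k)\in T$ and $t_k(j)\leq m_j$ for $j\leq k$. By (A2), the points $f_k$ and $\gamma_{m_k}$ agree in their first $k-1$ terms, so $f_k\to f$. Hence, for each $j$, we have $(f|j,t_k|j)\in T$ for all large $k$. By K\"onig's lemma, the compact set
$$\{y\in\N^\N:\ (f,y)\in[T]\text{ and }y(j)\leq m_j\text{ for all }j\}$$
is nonempty. A second application of (U1) chooses a point of it as a Borel function of $(f,M)$.
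\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}(iii)]
For $f\in\Delta$, put $n_0=0$, and let $n_j$ be the least $n>n_{j-1}$ with $\gamma_n|j=f|j$. The set $N_f=\{n_j:j\in\N\}$ is a Borel function of $f$, and $\gamma_n\to f$ along $N_f$.

If $\I_T$ is tall, then $N_f$ has an infinite subset $N\in\I_T$. Applying Lemma \ref{L4} and then Lemma \ref{L5}, we obtain $y$ with $(f,y)\in[T]$. Thus $T$ is total. If $S$ is a Borel selector for $\I_T$, we may take $N=S(N_f)$, and then $y$ is a Borel function of $f$.
\end{proof}

\section{Examples and Consequences}

Theorem \ref{T3} also produces selectors, for ideals which are very far from being nonpathological.

\begin{cor}
An $F_\sigma$ ideal which is not contained in any proper nonpathological $F_\sigma$ ideal is tall and has a Borel selector.
\end{cor}

\begin{proof}
Here $\widehat\I$ contains every subset of $\N$, so the map in Theorem \ref{T3} is a Borel selector.
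\end{proof}

Mazur's ideal from \cite{M} is an example, since by \cite{MMU} it has no proper nonpathological extension.

The spaces $C(K)$ with $K$ countable, for which \cite{LOU} gives Borel selectors, are \emph{$c_0$-saturated}: each infinite dimensional closed subspace contains an isomorphic copy of $c_0$. It is asked in the introduction of \cite{LOU} whether every tall nonpathological $F_\sigma$ ideal can be represented in a $c_0$-saturated space. A cutoff like the one defining Schreier's space shows that the answer is positive, and that tallness is not needed.

\begin{prop}
Every nonpathological $F_\sigma$ ideal is represented by a $1$-unconditional basis of a $c_0$-saturated Banach space.
\end{prop}

\begin{proof}
Let the ideal be $\Fin(\varphi)$, where $\varphi$ is a supremum of measures. Let $\M_k$ be the set of finitely supported measures $\mu\leq\varphi$ with $\supp\mu\subset[k,\infty)$ and $\mu(\N)\leq k^2$. Let $Z$ be the completion of $\coo$ under
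$$\|x\|=\max\Big\{\|x\|_\infty,\ \sup_{k\in\N}\sup_{\mu\in\M_k}\frac1k\sum_n\mu(n)|x(n)|\Big\}.$$
Then $(e_n)$ is a $1$-unconditional basis of $Z$, and $\|\one_F\|\leq\max\{1,\varphi(F)\}$ for finite $F$. If $\varphi(A)=\infty$, then $\varphi(A\cap[k,\infty))=\infty$ for each $k$. So some $\mu\in\M_k$ of total mass $k^2$ is supported in a finite set $F\subset A$, and $\|\one_F\|\geq k$. Hence $(e_n)$ represents $\Fin(\varphi)$.

It suffices to find $c_0$ in each block subspace $Z_0$ of $Z$. If the norm is equivalent to $\|\cdot\|_\infty$ on the span of some tail of the block sequence, then that span embeds in $c_0$ and so contains $c_0$. Otherwise $Z_0$ contains a normalized block sequence $(x_i)$ with $\|x_i\|_\infty\leq2^{-i}/b_{i-1}$, where $b_i=\max\supp x_i$ and $b_0=1$. Let $\mu\in\M_k$, and let $i_0\geq1$ be least with $b_{i_0}\geq k$. The vectors $x_i$ with $i<i_0$ vanish on $\supp\mu$. For $i>i_0$ we have
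$$\frac1k\sum_n\mu(n)|x_i(n)|\leq k\|x_i\|_\infty\leq2^{-i},$$
and for $i=i_0$ the left side is at most $1$. Thus $\|\sum_{i\leq l}|x_i|\|\leq2$ for all $l$, and $(x_i)$ is equivalent to the standard basis of $c_0$.
\end{proof}

We finish with the complexity of the properties considered above. Greb\'ik and Hru\v{s}\'ak \cite{GH} showed that tallness of general $F_\sigma$ ideals is $\Pi^1_2$-complete. Kurka \cite{Ku} showed the same for the Schur and Dunford--Pettis properties of separable Banach spaces. Schur spaces have $(S_p)$ only vacuously, and the spaces below do not contain $\ell_1$.

Let $\Phi$ be the set of submeasures $\varphi$ which are suprema of measures and satisfy $\varphi(\{n\})\leq1$ for all $n$. Give $\Phi$ the topology of pointwise convergence on finite sets. It is compact and metrizable, because nonpathology means that for every finite $F$ some measure on $F$ is dominated by $\varphi$ and has mass $\varphi(F)$, and this is a closed condition. For $1<p\leq\infty$, let $\mathcal N_p$ be the set of lattice norms which satisfy the two inequalities in \eqref{E1}. It too is compact and metrizable under pointwise convergence. The completions of these norms have shrinking bases, and are superreflexive if $p<\infty$.

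\begin{thm}\label{T4}
The following sets are $\Pi^1_2$-complete:
\begin{enumerate}
\item[(i)] the set of $\varphi\in\Phi$ for which $\Fin(\varphi)$ is tall,
\item[(ii)] for each $1<p\leq\infty$, the set of norms in $\mathcal N_p$ whose completion has property $(S_p)$.
\end{enumerate}
\end{thm}

\begin{proof}
The set in (i) is $\Pi^1_2$ by the definition of tallness. For a norm in $\mathcal N_p$, property $(S_p)$ says that every normalized block sequence has a subsequence with an upper $\ell_p$ estimate. This is also a $\Pi^1_2$ condition.

Let $Q\subset\N^\N$ be $\Pi^1_2$. There is a tree $U$ on $\N\times\{0,1\}\times\N$ such that $z\in Q$ if and only if for every $f\in\Delta$ there is $y\in\N^\N$ with $(z|k,f|k,y|k)\in U$ for all $k$. Let $T(z)$ consist of the empty node and all $(s,t)$ of length $k\geq1$ with $(z|k,s,t)\in U$. Then $z\in Q$ if and only if $T(z)$ is total.

By Proposition \ref{P2}(i), both the submeasure of $\|\cdot\|_{T(z)}$ and the norm $(\|\cdot\|_{T(z)})_{(p)}$ depend continuously on $z$. If $T(z)$ is total, then $\I_{T(z)}$ is tall by Proposition \ref{P2}(ii), and the completion of the second norm has $(S_p)$ by Lemma \ref{L2}(ii). Conversely, if that completion has $(S_p)$, then $\I_{T(z)}$ is tall by Lemma \ref{L2}(iii). If $\I_{T(z)}$ is tall, then $T(z)$ is total by Proposition \ref{P2}(iii). So we have continuous reductions of $Q$ to both sets.
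\end{proof}

Recall that $\mathcal J$ is Kat\v{e}tov below $\I$, written $\mathcal J\leq_K\I$, if there is $h:\N\to\N$ with $h^{-1}(A)\in\I$ for all $A\in\mathcal J$. The argument of \cite{GH} now shows that the random graph ideal in the example of \cite{LOU} can be replaced by any tall analytic ideal.

\begin{cor}
For every tall analytic ideal $\mathcal J$ there is a tall nonpathological $F_\sigma$ ideal $\I$ with $\mathcal J\not\leq_K\I$.
\end{cor}

\begin{proof}
The set of $\varphi\in\Phi$ with $\mathcal J\leq_K\Fin(\varphi)$ is $\Sigma^1_2$. An ideal Kat\v{e}tov above a tall ideal is tall, so this set is contained in the set of Theorem \ref{T4}(i). The inclusion is strict, because a $\Pi^1_2$-complete set is not $\Sigma^1_2$.
\end{proof}

\end{document}
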